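\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.3in,right=1.3in]{geometry}
\usepackage{mathpazo}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fghat}{\widehat{\fg}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ol}{\overline}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

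\title[Toroidal prefactorization algebras and the Cauchy transform]
{Toroidal prefactorization algebras and their vertex algebras via the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a Lie algebra with an invariant symmetric form, and let $F$ be a smooth complex affine variety. Szczesny, Walters and Williams attached to the fibration $\CC\times F\to\CC$ a prefactorization algebra on $\CC$, and identified its vertex algebra with the vacuum module of a central extension of $\fg\otimes\CC[F][t,t^{-1}]$. We give a short proof of their theorem. The derivatives of a single bump form generate a subcomplex which computes every weight space, and a single contour integral gives the modes of the generating fields. Neither Serre duality nor the algebra of observables on annuli is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

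The vacuum module of an affine Kac--Moody algebra is one of the first examples of a vertex algebra. Toroidal Lie algebras \cite{MRY} appear when the ring $\CC[t,t^{-1}]$ is enlarged to $R=A[t,t^{-1}]$, where $A$ is the coordinate ring of a torus or, more generally, of an affine variety $F$. The Lie algebra $\fg\otimes R$ has a central extension $\fghat_R$ by $\Omega^1_R/dR$ \cite{Kassel}, whose vacuum module $V(\fghat_R)$ is again a vertex algebra. For tori, vertex algebras of this kind were studied in \cite{BBS}.

Szczesny, Walters and Williams \cite{SWW} found a geometric origin for $V(\fghat_R)$. From the projection $\pi:\CC\times F\to\CC$ they built a prefactorization algebra $\cG=\cG^{alg}_{\fg,\pi}$ on $\CC$. Their main theorem says that the procedure of Costello and Gwilliam \cite{CG} for extracting a vertex algebra applies to $\cG$, and that
\[
V(\cG)\cong V(\fghat_R).
\]
The purpose of this paper is to give a shorter and more elementary proof.

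\subsection{Factorization envelopes and annuli}

The proof in \cite{SWW} follows the pattern set for affine algebras in \cite[\S5.5]{CG} and for the Virasoro algebra in \cite{Wi}. The cohomology on a disk is computed from Cartan's Theorem B and Serre duality. A homomorphism from $U(\fghat_R)$ to the cohomology on annuli is then constructed by hand. This takes one computation for the relations $dR=0$ and another, on three nested annuli, for the bracket. The resulting module is identified with the vacuum module. Finally, a contour deformation for each type of generator shows that the vertex operators are the generating series of this action.

Annuli also underlie the later work of Vicedo \cite{Vi} on full vertex algebras, and that of Nishinaka \cite{Ni}, who treats envelopes of a large class of Lie conformal algebras in a bornological setting.

\subsection{The method}

We argue in the opposite order. Once the hypotheses of Costello and Gwilliam are checked, $V(\cG)$ is a vertex algebra, so its modes obey the commutator formula. These modes will be the action of $\fghat_R$. There is then no action to construct, and nothing to match with the vertex operators afterwards.

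Both remaining tasks are handled by a function $g$ which is smooth on $\CC$ and equals $1/t$ away from a small disk.
\begin{itemize}
\item The form $\delbar g$ and its derivatives generate a subcomplex of $\cG$ on which all brackets vanish. The Cauchy transform shows that this subcomplex computes each weight space.
\item The $n$th mode of a generator is multiplication by $\delbar f_n$, where
\[
f_n(t)=\frac1{2\pi i}\oint_{|z|=1} z^n g(t-z)\,dz .
\]
The values of $f_n$ near $0$ give the operator products of the generators. Its values near $\infty$ give a Poincar\'e--Birkhoff--Witt basis.
\end{itemize}

Several ingredients are borrowed. Representing modes by forms supported near a circle, moving them with the Chevalley--Eilenberg differential, and finishing with associated graded spaces are ideas from \cite{CG,Wi,SWW}. Recognizing a vacuum module from the operator products of its generators and a PBW basis is standard for enveloping vertex algebras \cite{Kac,Primc} and chiral envelopes \cite[\S3.7]{BD}. Our homotopy is a variant of the classical proof of the Dolbeault lemma \cite{Ho}. What we add is the explicit subcomplex and the direct evaluation of the modes.

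One point in the statement needs care. The first hypothesis of Costello and Gwilliam, that distributions on the circle act, requires the tensor powers of Dolbeault forms to be completed, as they are in \cite{CG}. The paper \cite{SWW} refers to \cite{CG} for this hypothesis, but adopts uncompleted tensor products. We prove the whole theorem with completed powers. In Section \ref{sec:naive} we show that without completion this one hypothesis is false, while the other hypotheses hold and the vertex algebra is unchanged.

\subsection{Outline of paper}

Section \ref{sec:lie} fixes notation for $\fghat_R$ and its vacuum module, and Section \ref{sec:pfa} defines $\cG$. The theorem is stated and proved in Section \ref{sec:main}. From \cite{SWW} we take only definitions and statements to be proved; our numbering for that paper follows the preprint of April 2019.

\section{Toroidal algebras and vacuum modules}\label{sec:lie}

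\subsection{Conventions}

Let $\fg$ be a complex Lie algebra with an invariant symmetric form $\langle\,,\rangle$. We take its dimension to be finite or countable. This is used only for hypothesis (d) of Theorem \ref{thm:CG}, which would fail otherwise. We put $A=\CC[F]$ and $R=A[t,t^{-1}]$, and write $Ju$ for $J\otimes u$.

\subsection{The central extension}

The Lie algebra $\fghat_R$ is the space $\fg\otimes R\oplus\Omega^1_R/dR$, with the second summand central and
\[
[Jr,J's]=[J,J']rs+\langle J,J'\rangle\, r\,ds=[J,J']rs-\langle J,J'\rangle\, s\,dr .
\]
We collect all its generators in one space,
\[
\fa=(\fg\otimes A)\oplus\Omega^1_A\oplus A\,dt .
\]
Then $\fghat_R$ is the quotient of $\fa[t,t^{-1}]$ by the relations
\begin{equation}\label{eq:rel}
t^n\,du+n\,t^{n-1}u\,dt=0,\qquad u\in A,\ n\in\ZZ .
\end{equation}
For $a,b\in\fa$ the bracket reads
\begin{equation}\label{eq:bracket}
[at^m,bt^n]=[a,b]_0\,t^{m+n}+m\,[a,b]_1\,t^{m+n-1},
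\end{equation}
where
\[
[Ju,J'v]_0=[J,J']uv-\langle J,J'\rangle\,v\,du,\qquad
[Ju,J'v]_1=-\langle J,J'\rangle\,uv\,dt,
\]
and $[a,b]_0=[a,b]_1=0$ if $a$ or $b$ is a $1$-form.

Let $\fghat_R^+$ and $\fghat_R^-$ be the images of $\fa[t]$ and $t^{-1}\fa[t^{-1}]$. Each relation \eqref{eq:rel} lies in one of these two spaces, so $\fghat_R=\fghat_R^+\oplus\fghat_R^-$.

\subsection{The vertex algebra $V(\fghat_R)$}

In a vertex algebra we write $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$. We use the following standard identities \cite[Chapter 4]{Kac}:
\begin{gather}
Tv=v_{(-2)}\vac,\qquad (Tv)_{(n)}=-n\,v_{(n-1)},\qquad v_{(n)}\vac=0\ \ (n\ge0),\label{eq:T}\\
[v_{(m)},v'_{(n)}]=\sum_{j\ge0}\binom mj\,(v_{(j)}v')_{(m+n-j)},\label{eq:comm}\\
(v_{(m)}v')_{(n)}=\sum_{j\ge0}(-1)^j\binom mj\big(v_{(m-j)}v'_{(n+j)}-(-1)^m v'_{(m+n-j)}v_{(j)}\big).\label{eq:iter}
\end{gather}

\begin{dfn}
The \emph{toroidal vertex algebra} is the module $V(\fghat_R)=U(\fghat_R)\otimes_{U(\fghat_R^+)}\CC$, with vacuum $\vac=1\otimes1$ and with
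\begin{equation}\label{eq:fields}
Y(at^{-1}\vac,z)=\sum_{n\in\ZZ}(at^n)\,z^{-n-1},\qquad a\in\fa .
\end{equation}
\end{dfn}

The operators $at^n$ generate the module from $\vac$. By \eqref{eq:iter} and \eqref{eq:T}, at most one vertex algebra structure has this vacuum and these fields. Its existence will be a byproduct of our proof.

\section{The prefactorization algebra of a trivial fibration}\label{sec:pfa}

This section restates the definition of $\cG^{alg}_{\fg,\pi}$ from \cite[\S4]{SWW}. The coordinate on the base $\CC$ is called $t$.

\subsection{The $L_\infty$ algebra}

Let $\fe=A\epsilon\oplus\fa$, where $\epsilon$ has degree $-1$ and $\fa$ has degree $0$. In particular $du$ and $dt$ are treated as even. For an open set $U\subset\CC$, put
\[
L(U)=\fe\otimes\Omega^{0,*}_c(U).
\]
For $r=u\alpha\in A\otimes\Omega^{0,*}_c(U)$, write $\partial r=du\otimes\alpha+u\,dt\otimes\partial_t\alpha$. The differential $\ell_1$ is the sum of $\delbar$, acting with the Koszul sign, and the map $\epsilon r\mapsto\partial r$. The other operations are
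\begin{align*}
\ell_2(Jr,J's)&=[J,J']\,rs+\tfrac12\langle J,J'\rangle\big(r\,\partial s-(\partial r)\,s\big),\\
\ell_3(Jr,J's,J''p)&=\tfrac12\langle[J,J'],J''\rangle\,\epsilon\,rsp .
\end{align*}
They vanish if an argument has its coefficient in $A\epsilon\oplus\Omega^1_A\oplus A\,dt$. Since $d\bar t\wedge d\bar t=0$, we have:
\begin{equation}\label{eq:vanish}
\text{$\ell_2$ and $\ell_3$ vanish when two of their arguments are $(0,1)$-forms.}
\end{equation}

\subsection{The envelope}

\begin{dfn}
The \emph{toroidal prefactorization algebra} $\cG$ assigns to $U$ the Chevalley--Eilenberg chains of $L(U)$,
\[
\cG(U)=\bigoplus_{k\ge0}\Big(\fe[1]^{\otimes k}\otimes\Omega^{0,*}_c(U^k)\Big)_{S_k}.
\]
Its differential is $d=d_1+d_2+d_3$, where $d_i$ is the coderivation given by $\ell_i$. Signs are normalized so that $d_1x=\ell_1x$, and $d_2(x\cdot y)=\ell_2(x,y)$ for $x$ of degree $0$ in $L(U)$. The structure maps are extension by zero followed by the symmetric product, and the unit is $1\in\CC$, the summand with $k=0$.
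\end{dfn}

We write $\cG_{\le k}$ for the subcomplex of terms with at most $k$ factors. Note that $\cG$ lives in degrees $\le0$, so every element of degree $0$ is a cocycle.

We regard $\cG(U)$ as a complex of differentiable vector spaces \cite[Appendix B]{CG}. Concretely, a smooth family of elements is, locally on the parameter manifold, a finite sum of fixed vectors of the spaces $\fe[1]^{\otimes k}$ tensored with smooth families of forms supported in a fixed compact set. For a vector space with no topology, a smooth family is locally a smooth map to a finite-dimensional subspace. Quasi-isomorphisms are tested on families, locally in the parameters.

\subsection{Translations and rotations}\label{sec:sym}

Let $\tau_z$ be translation, $(\tau_z\alpha)(t)=\alpha(t-z)$. For $q\in S^1$, let $\rho_q$ be pullback along $t\mapsto qt$, acting also on $dt$. These maps preserve the $\ell_i$ and the structure maps, and depend smoothly on $z$ and $q$. They satisfy
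\begin{equation}\label{eq:rot}
\rho_q\tau_z=\tau_{z/q}\,\rho_q .
\end{equation}
An element $c$ has \emph{weight} $l$ if $\rho_qc=q^lc$, and a superscript $(l)$ denotes a weight space. Thus $t$ and $dt$ have weight $1$, while $\fg\otimes A$, $\Omega^1_A$ and $A\epsilon$ have weight $0$.

Infinitesimal translations act on $\cG$ by derivations. So does $\kappa$, the contraction with $\partial/\partial\bar t$. The operator $d-\delbar$ is built from wedge products and $\partial_t$, so it anticommutes with $\kappa$. Hence $[d,\kappa]=\partial_{\bar t}$ and $[\kappa,\kappa]=[\kappa,\partial_{\bar t}]=0$. This says that $\cG$ is holomorphically translation-invariant, as well as unital and $S^1$-equivariant.

\section{The vertex algebra of $\cG$}\label{sec:main}

\subsection{The Costello--Gwilliam construction}

Let $D_r$ be the open disk of radius $r\in(0,\infty]$ about $0$. The following result defines the vertex algebra that appears in the main theorem.

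\begin{theorem}[{\cite[Chapter 5]{CG}}]\label{thm:CG}
Let $\cF$ be a prefactorization algebra of differentiable complexes on $\CC$ which is unital, $S^1$-equivariant and holomorphically translation-invariant. Assume that:
\begin{enumerate}
\item[(a)] the rotation action on each $\cF(D_r)$ extends to a smooth action of the convolution algebra of distributions on $S^1$;
\item[(b)] $\cF(D_r)^{(l)}\to\cF(D_{r'})^{(l)}$ is a quasi-isomorphism whenever $r<r'$;
\item[(c)] $H^*(\cF(D_r)^{(l)})=0$ for all large $l$;
\item[(d)] each $H^*(\cF(D_r)^{(l)})$ is the colimit of a sequence of finite-dimensional spaces.
\end{enumerate}
Then $V(\cF)=\bigoplus_l H^*(\cF(\CC)^{(l)})$ is a vertex algebra, whose vacuum is the class of the unit, with the following vertex operators. Given $z\neq0$, represent $v,v'\in V(\cF)$ by cocycles $c,c'$ on a disk $D_r$ with $2r<|z|$, and put
\[
m_z(v,v')=[\tau_zc\cdot c']\in H^*(\cF(\CC)).
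\]
The weight components of $m_z(v,v')$ are holomorphic in $z\in\CC^\times$, and $Y(v,z)v'$ is the sum of their Laurent series.
\end{theorem}

Here the component of weight $l$ is obtained by applying $\int_{S^1}q^{-l}\rho_q$, with respect to Haar measure of mass one. This projection exists by (a), and it also shows that $V(\cF)$ is a subspace of $H^*(\cF(\CC))$.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 5.2]{SWW}}]\label{thm:main}
Let $F$ be a smooth complex affine variety and $R=\CC[F][t,t^{-1}]$.
\begin{enumerate}
\item The hypotheses of Theorem \ref{thm:CG} hold for $\cG$.
\item There is an isomorphism of vertex algebras $V(\fghat_R)\cong V(\cG)$.
\end{enumerate}
\end{theorem}

Fix a small $s>0$, and a smooth radial function $\theta$ which vanishes near $0$ and equals $1$ for $|t|\ge s$. Define smooth functions $g_n$ for $n<0$, and a form $\delta$, by
\[
g_{-1}=g=\theta/t,\qquad \partial_tg_n=n\,g_{n-1},\qquad \delta=\delbar g .
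\]
Then $g_n$ has weight $n$ and equals $t^n$ for $|t|\ge s$. So $\delbar g_n$ has weight $n$ and is supported in $|t|\le s$. In what follows, $D=D_r$ with $s<r\le\infty$.

\subsubsection{A small model for the weight spaces}

\begin{lemma}\label{lem:cauchy}
Place $P=t^{-1}\CC[t^{-1}]$ in degree $1$. The map
\[
\iota:P^{\otimes k}\to\big(\Omega^{0,*}_c(D^k),\delbar\big),\qquad
t_1^{n_1}\cdots t_k^{n_k}\mapsto\delbar g_{n_1}(t_1)\wedge\dots\wedge\delbar g_{n_k}(t_k),
\]
is a quasi-isomorphism on each weight space.
\end{lemma}

\begin{proof}
The Cauchy transform of a compactly supported $(0,1)$-form $\alpha$ on $\CC$,
\[
C\alpha(t)=\frac1{2\pi i}\int\frac{\alpha(w)\wedge dw}{t-w},
\]
is smooth and solves $\delbar C\alpha=\alpha$ \cite[Theorem 1.2.2]{Ho}. By Liouville's theorem it is the only solution vanishing at infinity. Thus $C$ commutes with rotations, $C\delbar g_n=g_n$, and $C\delbar f=f$ for compactly supported $f$.

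For a form $\alpha$ of top degree on $D^k$, apply $C$ in every variable and let $\mu(\alpha)$ be the Laurent expansion of the result at infinity. In lower degrees put $\mu=0$. Then $\mu\delbar=0$ and $\mu\iota=\mathrm{id}$. If $\alpha$ has weight $l$, then $\mu(\alpha)$ is homogeneous of degree $l$ and has only negative exponents, so it is a finite sum and lies in $P^{\otimes k}$. It therefore suffices to show that a closed form $\alpha$ of weight $l$ with $\mu(\alpha)=0$ has a primitive of weight $l$.

Choose a closed disk $K\subset D$ about $0$ such that $\alpha$ is supported in $K^k$, and a radial $\chi\in C_c^\infty(D)$ equal to $1$ near $K$. On forms in one variable supported in $K$, define
\[
h=\chi\,C,\qquad p=-\delbar\chi\cdot C
\]
in degree $1$, and $h=p=0$ in degree $0$. Then $\delbar h+h\delbar=1-p$. Let $h_i,p_i$ act in the $i$th variable, with Koszul signs, and put $H=\sum_i p_1\cdots p_{i-1}h_i$. The sum telescopes:
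\[
\delbar H+H\delbar=1-p_1\cdots p_k .
\]
Since $\delbar\chi$ is supported outside $K$, where the Laurent expansion converges,
\[
p_1\cdots p_k\,\alpha=\pm\,\mu(\alpha)\;\delbar\chi(t_1)\wedge\dots\wedge\delbar\chi(t_k)=0 .
\]
Hence $\alpha=\delbar H\alpha$, and $H\alpha$ has weight $l$. For a smooth family, one choice of $K$ works locally in the parameters, and $\mu$ and $H$ preserve smoothness.
\end{proof}

Let $N=t^{-1}\fe[t^{-1}]$, in degrees $-1$ and $0$, with differential
\[
u\epsilon\,t^n\mapsto t^n\,du+n\,t^{n-1}u\,dt .
\]
This map is injective because $n\neq0$, and by \eqref{eq:rel} its cokernel is $\fghat_R^-$. Therefore $H^*(\Sym^kN)=\Sym^k(\fghat_R^-)$, in degree $0$.

Because $\partial_tg_n=ng_{n-1}$, the rule $et^n\mapsto e\,\delbar g_n$ is a chain map $N\to L(D)[1]$. Its values are $(0,1)$-forms. So by \eqref{eq:vanish} it extends multiplicatively to a chain map
\[
\iota:\Sym(N)\to\cG(D).
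\]

\begin{prop}\label{prop:model}
For $0\le k\le\infty$, the map $\iota:\Sym^{\le k}(N)\to\cG_{\le k}(D)$ is a quasi-isomorphism on each weight space. In particular, $H^*(\cG(D)^{(l)})\cong\Sym(\fghat_R^-)^{(l)}$.
\end{prop}

\begin{proof}
Filter both sides by the number of factors plus the number of $\epsilon$'s. The filtrations are exhaustive and bounded below. The operator $\delbar$ preserves this number, and every other term of either differential lowers it by one. On associated graded complexes, $\iota$ is thus the sum over $j\le k$ of the maps
\[
\big(\fe[1]^{\otimes j}\otimes P^{\otimes j}\big)_{S_j}\to\big(\fe[1]^{\otimes j}\otimes\Omega^{0,*}_c(D^j)\big)_{S_j},
\]
with differential $\delbar$ alone. Tensoring with $\fe[1]^{\otimes j}$ and taking $S_j$-coinvariants are exact, so Lemma \ref{lem:cauchy} applies.
\end{proof}

\subsubsection{The hypotheses of Theorem \ref{thm:CG}}

We prove part (1) of Theorem \ref{thm:main}. The equivariance conditions were checked in Section \ref{sec:sym}.

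\begin{itemize}
\item[(a)] For $c\in\cG(D_r)$, the orbit $q\mapsto\rho_qc$ is a finite sum of fixed vectors tensored with compactly supported forms that are jointly smooth in $q,t_1,\dots,t_k$. Let a distribution act by pairing with this orbit in the variable $q$. The result lies in $\cG(D_r)$ and is smooth in families. This action commutes with $d$ and takes convolution to composition.
\item[(b)] Choose $s<r$. The quasi-isomorphism $\iota$ for $D_{r'}$ factors through the one for $D_r$.
\item[(c)] All weights of $\Sym(\fghat_R^-)$ are $\le0$.
\item[(d)] The spaces $\fg$, $A$ and $\Omega^1_A$ have at most countable dimension, hence so does $\Sym(\fghat_R^-)^{(l)}$. It is the union of a sequence of finite-dimensional subspaces, and each smooth family lies locally in one of them.
\end{itemize}

\subsubsection{The modes of the generators}

We now know that $W=V(\cG)$ is a vertex algebra. Take $s=1/4$, and write $\iota$ also for the linear isomorphism $\Sym(\fghat_R^-)\to W$ of Proposition \ref{prop:model}. Let $W_{\le k}$ be the image of $\Sym^{\le k}(\fghat_R^-)$. By the same proposition, $W_{\le k}$ contains the class of every homogeneous cocycle in $\cG_{\le k}(\CC)$. For $a\in\fa$ put
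\[
\ol a=\iota(at^{-1})=[a\,\delta]\in W .
\]

\begin{lemma}\label{lem:modes}
Let $a,b\in\fa$.
\begin{enumerate}
\item[(i)] If $n<0$ and $y\in\Sym^k(\fghat_R^-)$, then $\ol a_{(n)}\,\iota(y)\equiv\iota(at^n\cdot y)$ modulo $W_{\le k}$. For $k=0$ this is an equality.
\item[(ii)] $\ol a_{(0)}\ol b=\ol{[a,b]_0}$, $\ \ol a_{(1)}\ol b=\ol{[a,b]_1}$, and $\ol a_{(n)}\ol b=0$ for $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a\delta$ has a weight $l_1$. Let $c=y_1\cdots y_k$ be a product of elements $y_i=b_i\,\delbar g_{n_i}$ with $b_i\in\fa$ homogeneous, and let $l_2$ be its weight. The classes of such products span $W$.

By \eqref{eq:rot}, the component of weight $l$ of $m_z(\ol a,[c])$ is a constant multiple of $z^{l_1+l_2-l}$ on each circle $|z|=\mathrm{const}$. Being holomorphic, it is a monomial. Hence $\ol a_{(n)}[c]$ is the component of weight $l=l_1+l_2+n+1$ of $m_1(\ol a,[c])$. Using \eqref{eq:rot} again, with $z=1/q$, this component is represented by
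\[
\int_{S^1}q^{-l}\rho_q\big(\tau_1(a\delta)\cdot c\big)
=\Big(\frac1{2\pi i}\oint_{|z|=1}z^n\,\tau_z(a\delta)\,dz\Big)\cdot c .
\]
In other words,
\begin{equation}\label{eq:mode}
\ol a_{(n)}[c]=[a\,\delbar f_n\cdot c],\qquad
f_n(t)=\frac1{2\pi i}\oint_{|z|=1}z^n g(t-z)\,dz .
\end{equation}
The function $f_n$ has weight $n$. At distance at least $1/4$ from the unit circle we have $g(t-z)=1/(t-z)$, and the residue theorem gives the values of $f_n$:
\[
\begin{array}{c|cc}
 & |t|\le3/4 & |t|\ge5/4\\ \hline
n\ge0 & -t^n & 0\\
n<0 & 0 & t^n
\end{array}
\]
On the other hand, for any $\varphi\in C_c^\infty(\CC)$, \eqref{eq:vanish} gives
\begin{equation}\label{eq:ward}
d(a\varphi\cdot c)=a\,\delbar\varphi\cdot c+\sum_{i=1}^k\ell_2(a\varphi,y_i)\prod_{j\ne i}y_j .
\end{equation}

(i) For $n<0$, the function $\varphi=f_n-g_n$ has compact support. By \eqref{eq:ward}, the cocycles $a\,\delbar f_n\cdot c$ and $a\,\delbar g_n\cdot c$ are cohomologous up to the sum over $i$. That sum is a homogeneous cocycle in $\cG_{\le k}(\CC)$, and is empty if $k=0$.

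(ii) For $n\ge0$, take $\varphi=f_n$ and $c=b\delta$. Since $f_n=-t^n$ near the support of $\delta$, equations \eqref{eq:mode} and \eqref{eq:ward} give
\[
\ol a_{(n)}\ol b=[\ell_2(at^n,b\delta)] .
\]
This vanishes if $a$ or $b$ is a $1$-form. For $a=Ju$ and $b=J'v$, the central term of $\ell_2$ is $\langle J,J'\rangle$ times
\[
\tfrac12\,\partial(uv\,t^n\delta)-\partial(ut^n)\,v\delta ,
\]
and $\partial(uv\,t^n\delta)=d(\epsilon\,uv\,t^n\delta)$ is exact. So $\ol a_{(n)}\ol b$ is the class of
\[
[a,b]_0\,t^n\delta+n\,[a,b]_1\,t^{n-1}\delta .
\]
Finally, for $j\ge1$ the form $t^j\delta$ is $\delbar$ of the compactly supported function $t^{j-1}(\theta-1)$, so it contributes zero. This proves (ii).
\end{proof}

\subsubsection{The isomorphism}

We prove part (2) of Theorem \ref{thm:main}. By \eqref{eq:T} and Lemma \ref{lem:modes}(i) with $k=0$,
\[
T\,\ol{u\,dt}=\iota(t^{-2}u\,dt)=\iota(t^{-1}du)=\ol{du},
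\]
where the middle equality is \eqref{eq:rel} for $n=-1$. Taking modes gives $\ol{du}_{(n)}+n\,\ol{u\,dt}_{(n-1)}=0$ for all $n$. Therefore
\[
at^n\mapsto\ol a_{(n)}
\]
is a well-defined linear map $\fghat_R\to\operatorname{End}(W)$. By Lemma \ref{lem:modes}(ii), the commutator formula \eqref{eq:comm} for $\ol a$ and $\ol b$ is exactly \eqref{eq:bracket}. So $W$ is a $\fghat_R$-module. Its vacuum is killed by $\fghat_R^+$, by \eqref{eq:T}, and we obtain a map of modules
\[
\eta:V(\fghat_R)\to W,\qquad \vac\mapsto\vac .
\]

For $X_1,\dots,X_k\in\fghat_R^-$, Lemma \ref{lem:modes}(i) and induction on $k$ give
\[
\eta(X_1\cdots X_k\vac)\equiv\iota(X_1\cdots X_k)\pmod{W_{\le k-1}} .
\]
By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in a basis of $\fghat_R^-$ give a basis of $V(\fghat_R)$. They are also a basis of $\Sym(\fghat_R^-)$, and in these bases $\iota^{-1}\eta$ is unitriangular. Hence $\eta$ is bijective.

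By construction, $\eta(at^{-1}\vac)=\ol a$ and $\eta\circ(at^n)=\ol a_{(n)}\circ\eta$. Thus $\eta$ pulls the vertex algebra structure of $W$ back to one satisfying \eqref{eq:fields}, and there is only one such structure. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{rmk}
Smoothness of $F$ was not used. The proof applies to any commutative $\CC$-algebra $A$ of at most countable dimension.
\end{rmk}

\subsection{Uncompleted tensor products}\label{sec:naive}

Let $\cG^\circ\subset\cG$ be obtained by using the algebraic tensor power $\Omega^{0,*}_c(U)^{\otimes k}$ in place of $\Omega^{0,*}_c(U^k)$. Its smooth families are the families in $\cG$ that are locally finite sums of products of smooth families.

The map $\iota$ lands in $\cG^\circ$. The homotopy $H$ acts on one variable at a time, so it preserves algebraic tensors. Hence Lemma \ref{lem:cauchy} and Proposition \ref{prop:model} hold for $\cG^\circ$ with the same proofs, and so do (b), (c) and (d). In particular, $\cG^\circ(D)\to\cG(D)$ is a quasi-isomorphism on each weight space. This inclusion respects products and translations. So the maps $m_z$ of $\cG^\circ$, with weight components taken in $\cG$, define the same vertex algebra $V(\fghat_R)$.

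Hypothesis (a), however, is false for $\cG^\circ$. Let $x=dt\otimes\alpha$, where $\alpha\in\Omega^{0,1}_c(D)$ is chosen so that all weight components $x_n$ of $x$ are nonzero. A smooth linear map from distributions to $\cG(D)$ is continuous, and point masses span a dense subspace of the distributions. So a smooth action on $\cG^\circ(D)$ would be the restriction of the action on $\cG(D)$. Haar measure would then send $x\cdot x$ to $\sum_{n\in\ZZ}x_n\cdot x_{-n}$. This tensor has infinite rank, so it does not lie in $\cG^\circ(D)$.

\end{document}
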